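# Ordering a Graph While Avoiding a Forbidden Pattern: From Vertex Integrity to Well-Quasi-Ordered Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

Pattern Avoidance asks for a vertex order of a graph $G$ that does not contain a given pattern $P$ of forced and forbidden edges. It is known to be fixed-parameter tractable with respect to $|V(P)|$ plus the vertex integrity of $G$, and more recently plus its treedepth. We extend this to every hereditary class that is well-quasi-ordered with two labels, using one constructive algorithm. This covers shrub-depth, modular-width and deletion distance to cographs. We complement the algorithm with three lower bounds:

- for colored graphs and finite sets of patterns, no other hereditary class of bounded clique-width is tractable, unless $\mathsf{NP}\subseteq\mathsf{P/poly}$;
- Pattern Avoidance is NP-complete on trees for one fixed pattern on eight vertices;
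- Bandwidth, and hence Pattern Avoidance with $|E(P)|=1$, is not fixed-parameter tractable with respect to vertex integrity, unless nondeterministic linear-space computations can be simulated much faster than is known. For non-uniform algorithms this condition is an equivalence.

## 1 Introduction

Many graph classes are defined by the existence of a vertex order in which some small configuration never occurs. Chordal, interval and comparability graphs arise from patterns on three vertices [10], while larger patterns describe bandwidth and queue number.

Depian, Fink, Firbas, Ganian, Nöllenburg and Sieper [5] studied the problem in which the pattern is part of the input. Write $n_P$ and $m_P$ for its numbers of vertices and edges. They gave fixed-parameter algorithms for the vertex integrity $\mathsf{vi}(G)$ plus $n_P$, and for the neighborhood diversity plus $m_P$. They also gave polynomial algorithms on forests for all fixed patterns except those they call *mixed*. They asked about three remaining cases: arbitrary fixed patterns on forests, treedepth plus $n_P$, and $\mathsf{vi}(G)+m_P$. The last question contains the open problem of Bandwidth parameterized by vertex integrity [15].

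The treedepth question has since been answered by Depian, Ganian, Greilhuber, Gründel and Wietheger [6], who gave a uniform algorithm for all of Strict NP on structures of bounded treedepth. As they point out, well-quasi-ordering by itself gives only a *non-uniform* decision algorithm, which searches for an unknown finite list of obstructions. The difficulty is to obtain one algorithm that has a computable running time bound and constructs solutions.

Our main result (Theorem 11) achieves this for Pattern Avoidance on **every hereditary 2-well-quasi-ordered (2-WQO) class**. Such classes may be dense and need not have decompositions of bounded depth; cographs are an example. The theorem of [6] covers more problems, whereas ours covers more graphs. Among classes of bounded clique-width, our condition is the exact boundary of tractability for the colored problem (Corollary 13). We also answer the other two questions of [5] negatively, under the assumptions listed in Table 1.

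| Graph $G$ | Pattern | Result |
|---|---|---|
| In a hereditary 2-WQO class | $n_P$ is the parameter | FPT (Theorem 11) |
| SC-depth, modular-width or distance to cographs is a parameter | $n_P$ is a parameter | FPT (Corollary 12) |
| In any other hereditary class of bounded clique-width | Fixed colored set | Not in P unless $\mathsf{NP}\subseteq\mathsf{P/poly}$ (Theorem 10) |
| Tree | Fixed, $n_P=8$, $m_P=3$ | NP-complete (Theorem 4) |
| Vertex integrity is the parameter | $m_P=1$ | Not FPT unless (★) of Section 3.2 holds (Theorem 6) |

*Table 1: Summary of the results.*

**Organization of the Paper.** Section 2 collects definitions and the known results we use. Section 3 proves the lower bounds. Section 4 outlines the algorithm, Section 5 proves it correct, and Section 6 lists open questions.

## 2 Preliminaries

Graphs are finite and simple unless stated otherwise, $n=|V(G)|$, and $[k]=\{1,\dots,k\}$. The *vertex integrity* $\mathsf{vi}(G)$ is the least $p$ for which some set $S$ satisfies $|S|+|V(C)|\le p$ for every component $C$ of $G-S$. For fixed $p$, such a set can be found in linear time [7].

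**Patterns.** A pattern is a linearly ordered vertex set with disjoint sets of *forced* and *forbidden* edges. An order of $V(G)$ *contains* $P$ if some order-preserving injection $V(P)\to V(G)$ sends forced edges to edges and forbidden edges to non-edges. Otherwise the order is a *solution*. Pattern Avoidance asks whether a solution exists.

The *length* of an edge in an order is the difference between the positions of its ends. Bandwidth asks for an order in which all lengths are at most $b$. It corresponds to the pattern on $b+2$ vertices whose only edge is a forced edge from the first vertex to the last.

Our algorithm handles a more general problem.

> **Colored Pattern Avoidance**
> **Given:** A finite set $\Gamma$, a graph $G$ with vertex colors from $\Gamma$, and a finite set $\mathcal P$ of nonempty ordered $\Gamma$-colored graphs.
> **Question:** Is there an order of $V(G)$ in which no induced subgraph is isomorphic, with its order and colors, to a member of $\mathcal P$?

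We write $\|\mathcal P\|$ for the encoding length of $(\Gamma,\mathcal P)$. For Pattern Avoidance, use one color and let $\mathcal P$ consist of all ways to decide the unspecified pairs of $P$. Then $\|\mathcal P\|$ is bounded by a computable function of $n_P$. Solutions restrict to solutions of induced subgraphs.

**Well-Quasi-Orders.** An *embedding* is an isomorphism onto an induced subgraph that preserves all colors and labels. Its image is a *copy*. A class is *hereditary* if it is closed under induced subgraphs. It is *WQO* if every infinite sequence of members has an earlier term that embeds into a later one. It is *$k$-WQO* if its members, labeled with $k$ labels in all possible ways, form a WQO class.

**Fact 1** (Duron, Mählmann and Toruńczyk [9], using [8]). *Every hereditary 2-WQO graph class has bounded clique-width and is $k$-WQO for all $k$.*

**Fact 2** (Dumas and Lopez [8]). *A hereditary class $\mathcal C$ of bounded clique-width that is not 2-WQO existentially transduces all paths. That is, there are a finite color set and an existential first-order formula $\eta(x,y)$ such that, for every $m$, some colored member of $\mathcal C$ has a vertex set on which $\eta$ defines the path with $m$ vertices.*

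**Expressions.** We use the NLC form of clique-width [16]. A *$w$-graph* is a colored graph whose vertices also carry labels from $[w]$. An *operation* $\otimes$ consists of a relation $R\subseteq[w]^2$ and maps $\rho_1,\rho_2:[w]\to[w]$. To form $H_1\otimes H_2$:

1. take the disjoint union;
2. join $u\in V(H_1)$ to $v\in V(H_2)$ whenever their pair of labels belongs to $R$;
3. relabel $H_i$ by $\rho_i$, leaving colors unchanged.

A *$w$-expression* is a rooted binary tree with one-vertex $w$-graphs at its leaves and operations at its inner nodes. Let $H_x$ be the $w$-graph built at node $x$, with vertex set $V_x$. If the root builds $G$, then $H_x$ without its labels is $G[V_x]$.

**Fact 3** ([12, 16] and [3]). *There is a computable function $g$ such that, given a graph of clique-width at most $k$, one can find a $w$-expression for it with $w\le g(k)$ in time $g(k)n^2$. Given $w$ and an $\mathrm{MSO}_1$ sentence $\psi$, one can compute a finite tree automaton accepting exactly the $w$-expressions whose graphs satisfy $\psi$.*

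## 3 Complexity-Theoretic Lower Bounds

Two of our reductions start from Unary Bin Packing, which is NP-hard [14]. It asks whether items of sizes $a_1,\dots,a_N$ fit into $K$ bins of capacity $B$, with all numbers given in unary. Representing the bins along a path and the items as paths is an idea from [5], where the first and last vertices of the order are prescribed in the input.

### 3.1 Pattern Avoidance is NP-Complete on Trees

Let $P^*$ have vertices $p_1\prec\dots\prec p_8$, the forced edge $p_2p_7$, and the forbidden edges $p_1p_7$ and $p_2p_8$. This pattern is mixed in the sense of [5].

**Theorem 4.** *Pattern Avoidance with the fixed pattern $P^*$ is NP-complete on trees.*

Call an edge *short* if its length is at most 4, and *long* otherwise. An edge $uv$ with $u\prec v$ is *left-excused* if $v$ is adjacent to every vertex before $u$. It is *right-excused* if $u$ is adjacent to every vertex after $v$. An order avoids $P^*$ exactly when every long edge is excused in one of these ways. This condition is invariant under reversal.

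We will repeatedly use the following observation and its mirror image.

> **(E)** If $uv$ is left-excused and $u$ is not the first vertex, then $v$ is a common neighbor of the first two vertices. In a tree there is at most one such neighbor.

**Lemma 5.** *In a solution for a tree, every vertex with at least 29 non-leaf neighbors is first or last.*

*Proof.* Let $Z$ contain the first vertex, the last vertex, and the common neighbors of the first two and of the last two vertices, if they exist. Then $|Z|\le4$, and $Z$ meets every long edge by (E).

Let $h$ be neither first nor last. Let $L$ and $R$ be the longest prefix and the longest suffix consisting of neighbors of $h$. Consider a long left-excused edge $hw$. If $h\prec w$, then $w\in Z$ by (E). If $w\prec h$, then $w\in L$. Right-excused edges are symmetric. Since $h$ has at most eight short edges, at most 12 of its neighbors lie outside $L\cup R$.

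For each non-leaf $w\in L$, choose a neighbor $w'\ne h$. As the graph is a tree, $w'\notin L$ and the edges $ww'$ are pairwise disjoint. At most four of them are long, because each long one meets $Z$. A short one has $w$ among the last four vertices of $L$. Thus $L$ contains at most eight non-leaves, and so does $R$. Altogether $h$ has at most 28 non-leaf neighbors. ∎

*Proof of Theorem 4.* Membership in NP is clear. For hardness, take an instance of Unary Bin Packing. We may assume that $\sum_j a_j=KB$, that $N\ge58$, and that $a_j\ge5$ for all $j$. To arrange this, add unit items, add bins together with items of size $B$, and multiply all sizes and the capacity by five.

Put $\ell=K(B+2)$ and construct $G$ from the following parts.

- The *spine* is a path $s_0,\dots,s_\ell$. Its vertices $s_{i(B+2)}$, for $0\le i\le K$, are *walls*. The walls $s_0$ and $s_\ell$ get three pendant vertices each, and every other wall gets six.
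- Item $j$ is a tree $T_j$ on $3a_j$ vertices with a distinguished vertex $v_j$. For $j\ge3$, it is a path ending in $v_j$. For $j\in\{1,2\}$, the vertex $v_j$ has two children, each with five children. A path with $3a_j-13$ further vertices is attached to one of these ten grandchildren.
- There are two *hubs* $h_1,h_2$. We join $h_1$ to $v_j$ for odd $j$, and $h_2$ to $v_j$ for even $j$. Finally, we add the edges $v_1s_0$ and $v_2s_\ell$.

The graph $G$ is a tree with $n=2+(\ell+1)+6K+3KB=4\ell+3$ vertices.

Every $T_j$ has bandwidth at most 3. For $j\le2$, place $v_j$ at $0$ and its children at $\pm3$. Put their children on the remaining positions of the same sign in $[-6,6]$, and let the attached path continue from position 6.

(⇒) Suppose there is a packing. Place $h_1$ first, $h_2$ last, and $s_i$ at position $2+4i$. Fill the three-position gaps next to each wall with its pendant vertices. This leaves $3B$ free positions between consecutive walls. Fill them with the trees of the corresponding bin, one after another, each in an order of bandwidth at most 3.

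Three steps along the free positions of a bin cover at most four positions, so all item edges are short. Only the hub edges and the edges $s_0v_1$ and $v_2s_\ell$ can be long. All of these are excused.

(⇐) Suppose there is a solution. By Lemma 5 and reversal, we may assume that $h_1$ is first and $h_2$ is last. By (E), a long edge that avoids the hubs has an end adjacent to a hub.

Let $X$ be the set of vertices within distance two of $v_1$ in $G-h_1$. It consists of $v_1$, its two children, its ten grandchildren, $s_0$, the three pendant vertices of $s_0$, and $s_1$. So $|X|=18$. If all edges of $G[X]$ were short, then $X$ would lie within 17 consecutive positions. Hence one of these edges is long.

No vertex of $X$ is adjacent to $h_2$, and only $v_1$ is adjacent to $h_1$. By (E), this long edge is left-excused and the second vertex of the order is a neighbor of $v_1$. That vertex cannot be a child of $v_1$: the five edges to its own children are short, but only positions $3,\dots,6$ are available. Therefore $s_0$ is second. Symmetrically, $s_\ell$ is second to last.

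Now every long edge that avoids the hubs is either left-excused with right end $v_1$, or right-excused with left end $v_2$. In particular, the spine edges and pendant edges are short. The $\ell$ spine edges cover distance $n-3=4\ell$, so $s_i$ is at position $2+4i$. It follows that the pendant vertices fill the gaps next to their walls.

The third vertex is thus not adjacent to $v_1$, so no edge of $T_1$ with right end $v_1$ is left-excused. The same argument applies to $T_2$ at the other end. Hence all item edges are short. A short edge cannot pass over an inner wall together with its pendant vertices. Each $T_j$ therefore lies between two consecutive walls, where $3B$ positions are available. This gives a packing. ∎

### 3.2 Parameterization by the Vertex Integrity + $m_P$

Consider the following statement, where $m$ denotes input length.

> **(★)** There is a constant $c$ such that, for every $\varepsilon>0$, each language accepted by a nondeterministic Turing machine in space $O(m)$ and time $O(2^{\varepsilon m})$ can be decided deterministically in time $O(2^{c\varepsilon m})$.

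This statement would have drastic consequences. Every length-preserving function computable in polynomial time and linear space could be inverted in time $O(2^{\delta m})$, for every $\delta>0$. Likewise, discrete logarithms on elliptic curves over a prime field $\mathbb F_q$ could be computed in time $O(q^\delta)$.

**Theorem 6.** *Statement (★) holds if and only if there is a constant $c'$ such that, for every $p$, Bandwidth is decidable in time $O_p(n^{c'})$ on graphs with $\mathsf{vi}(G)\le p$. In particular, unless (★) holds, Pattern Avoidance is not fixed-parameter tractable with respect to $\mathsf{vi}(G)$, even when $m_P=1$.*

Counter machines have been encoded in bandwidth problems before, with long paths serving as counters (see, e.g., [2]). Bounded vertex integrity excludes long paths, so we pass through the following problem.

A sequence of vectors is *legal* from $u\in\mathbb N^d$ if adding any prefix of it to $u$ gives a nonnegative vector. An instance of *Vector Ordering* consists of $u\in\mathbb N^d$ and a list $\delta_1,\dots,\delta_N\in\{-1,0,1\}^d$ with $u+\sum_j\delta_j=0$. It asks whether some permutation of the list is legal from $u$.

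**Lemma 7.** *Let $\varepsilon>0$ be rational, and let $L$ be accepted nondeterministically in space $O(m)$ and time $O(2^{\varepsilon m})$. Then $L$ reduces, in time $O(2^{4\varepsilon m})$, to Vector Ordering with a fixed dimension $d$ and $N=O(2^{3\varepsilon m})$.*

*Proof.* We proceed in three steps.

*From tapes to counters.* This step is classical [11]. Cut the tapes into a constant number of blocks, each encoded with at most $\varepsilon m$ bits. Store each block as two stacks, and each stack as a number with nonzero digits in a fixed base. The finite control remembers which blocks contain the heads. A Turing machine step then amounts to constantly many multiplications and divisions by constants.

We obtain a fixed nondeterministic machine with increments, decrements and zero tests, whose initial counter values encode the input. Its counters never exceed $B=O(2^{\varepsilon m})$, and it halts in fewer than $Z=O(2^{2\varepsilon m})$ steps. Modify it so that, after accepting, it tests a spare zero counter forever. The input belongs to $L$ exactly when some run performs $Z$ successful zero tests. If such a run exists, there is one with $O(Z)$ steps.

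*Removing zero tests.* We use the technique of Czerwiński and Orlikowski [4]. Give every counter $x$ a partner $\bar x$, maintaining $x+\bar x=B$. Add counters $z$ and $y$ with initial values $Z$ and $0$. Replace a zero test on $x$ by these instructions:

1. Decrement $z$.
2. Any number of times, increment $x$, decrement $\bar x$ and increment $y$.
3. Any number of times, decrement $x$, increment $\bar x$ and increment $y$.

This adds at most $2B$ to $y$. It can add exactly $2B$ if and only if $x=0$ beforehand, and in that case $x=0$ afterwards. At most $Z$ tests can be started. Hence $y$ can reach $D=2BZ$ exactly when the input belongs to $L$. In that case $R$ steps suffice, for a suitable $R=O(BZ)$ with $R\ge D$.

Subdivide self-loops of the finite control, and introduce a coordinate for each control state. A transition subtracts one from the coordinate of its source state and adds one to that of its target state. The runs are now the legal sequences, from a start vector $u$, over a fixed set $\Delta$ of vectors with entries in $\{-1,0,1\}$. No member of $\Delta$ decreases $y$.

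*Prescribing multiplicities.* Add coordinates $\alpha,\alpha',\beta,\beta'$ with initial values $1,0,0,0$. Write $e_i$ for the unit vectors and $\mathbf 1$ for the all-ones vector on the old coordinates. Our list contains:

- $R$ copies of every member of $\Delta$;
- $D$ copies each of the *checks* $-e_\alpha+e_{\alpha'}-e_y$ and $e_\alpha-e_{\alpha'}$;
- one *switch* $-e_\alpha+e_\beta$;
- $R|\Delta|$ copies each of the *refills* $-e_\beta+e_{\beta'}+\mathbf 1$ and $e_\beta-e_{\beta'}$.

Suppose a run of at most $R$ steps reaches $y=D$. Perform this run, then the checks in alternation, then the switch, and then the refills in alternation. Every old coordinate is now at least $R|\Delta|$, so the unused members of $\Delta$ can follow in any order.

Conversely, take a legal ordering of the whole list. Before the switch we have $\beta=\beta'=0$, so no refill occurs there. After it we have $\alpha=\alpha'=0$, so no check occurs there. Thus all checks precede the switch, and the members of $\Delta$ before the switch form a run that raises $y$ to at least $D$.

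Finally, the sum of $u$ and all listed vectors is nonnegative, because of the refills and since $R\ge D$. Add copies of the vectors $-e_i$ until this sum is zero. This preserves the answer: these vectors can be appended to a legal ordering, and deleting them preserves legality. The list has length $O(BZ)$. ∎

**Lemma 8.** *Vector Ordering reduces in polynomial time to Bandwidth on a graph with $O(dN)$ vertices and vertex integrity at most $4d+4$.*

*Proof.* Put $b=2N+2$. We create *layers* $L_0,\dots,L_d$. Layer $L_0$ contains one *free* vertex, and $L_i$ contains $u_i+1$ free vertices for $i\ge1$.

Each vector $\delta_j$ gives a *job*. It has two vertices in $L_0$ and $2+\delta_{j,i}$ vertices in $L_i$ for $i\ge1$, one of which is its *leader* in that layer. Within each job, join both vertices in $L_0$ to all its vertices in $L_1$. For $1\le i<d$, join its leader in $L_i$ to all its vertices in $L_{i+1}$. Since $u+\sum_j\delta_j=0$, every layer has $b-1$ vertices.

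Add a path $s_0,\dots,s_{d+1}$, and join all of $L_i$ to $s_i$ and $s_{i+1}$. Attach $b$ pendant vertices to each of $s_0$ and $s_{d+1}$. Deleting the path leaves components with at most $3d+2$ vertices, which gives the bound on the vertex integrity.

Every $s_i$ has degree $2b$. In an order of bandwidth at most $b$, its closed neighborhood is therefore exactly the interval of radius $b$ around it. The closed neighborhoods of $s_i$ and $s_{i+1}$ intersect in $L_i\cup\{s_i,s_{i+1}\}$, which has $b+1$ elements. So $s_i$ and $s_{i+1}$ are at distance $b$, with $L_i$ between them. Up to reversal and translation, $s_i$ is at position $ib$.

Say that the vertex at position $(i+1)b-t$ has *time* $t\in[b-1]$ in $L_i$. An edge from time $t$ in $L_i$ to time $t'$ in $L_{i+1}$ has length $b+t-t'$. Consequently, the bandwidth is at most $b$ exactly when each layer can be assigned the times $[b-1]$ bijectively so that $t\le t'$ on all job edges.

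(⇒) Let $\delta_1,\dots,\delta_N$ be legal. In $L_0$, give job $j$ the times $2j-1$ and $2j$, and give the free vertex the last time. In $L_i$ with $i\ge1$, give the leader of job $j$ time $2j$. Fill the odd times in increasing order, first with the free vertices and then with the non-leaders of jobs $1,2,\dots$. The non-leaders of job $j$ are preceded at odd times by
$$u_i+1+\sum_{l<j}(1+\delta_{l,i})\ge j$$
vertices. Their times are thus at least $2j+1$, and all constraints hold.

(⇐) Given valid times, number the jobs by the later of their two times in $L_0$. For job $j$ this time is at least $2j$, so all its vertices in the other layers have time at least $2j$. For $0\le j<N$ and $i\ge1$, the times $1,\dots,2j+1$ in $L_i$ are therefore occupied by free vertices and vertices of the first $j$ jobs. Hence
$$u_i+1+\sum_{l\le j}(2+\delta_{l,i})\ge2j+1.$$
This says that $u_i+\sum_{l\le j}\delta_{l,i}\ge0$, so the ordering is legal. ∎

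**Lemma 9.** *If (★) holds, there is a constant $c'$ such that, for every $p$, Bandwidth is decidable in time $O_p(n^{c'})$ on graphs with $\mathsf{vi}(G)\le p$.*

*Proof.* We may assume that $G$ is connected and $b\le n$. Compute a set $S$ witnessing $\mathsf{vi}(G)\le p$. Every path has fewer than $h=(p+1)^2$ vertices, so we can reject if $n>hb$. Otherwise, write $hb$ positions into $h$ rows of length $b$. We allow unused positions, since closing gaps does not lengthen any edge.

A nondeterministic machine visits the positions column by column, traversing each column from the last row to the first. At each position it may place a vertex. When it places a vertex in row $i$, the edge to a previously placed neighbor has length at most $b$ exactly when that neighbor is in row $i$ or $i+1$.

The machine therefore only needs to remember the rows of placed vertices. Describe a partially placed component of $G-S$ by its isomorphism type, including its edges to $S$, and by the rows of its placed vertices. There are $O_p(1)$ descriptions. The machine stores the number of components with each description, along with the rows of the placed vertices of $S$. It accepts when all vertices are placed.

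Its input consists of $b$, $G[S]$ and the initial counts, and has $O_p(\log n)$ bits. Pad it to length $m=k\lceil\log_2n\rceil$, where $k$ depends only on $p$. The machine uses space $O(m)$ and time $O_p(n^2)=O_p(2^{2m/k})$. By (★), it can be simulated deterministically in time $O_p(n^{2c})$. ∎

*Proof of Theorem 6.* Lemma 9 gives one direction. For the other, assume $c'\ge2$. Lemmas 7 and 8 then decide $L$ in time $2^{O(c'\varepsilon m)}$, with an absolute constant in the exponent. The vertex integrity depends only on $L$ and $\varepsilon$, so it affects only the constant factor. Rounding an arbitrary $\varepsilon$ up to a rational at most $2\varepsilon$ gives (★). ∎

### 3.3 Classes That Are Not Well-Quasi-Ordered

**Theorem 10.** *Let $\mathcal C$ be a hereditary class of bounded clique-width that is not 2-WQO. There is a fixed pair $(\Gamma,\mathcal P)$ for which Colored Pattern Avoidance on $\mathcal C$ has no polynomial-time algorithm, unless $\mathsf{NP}\subseteq\mathsf{P/poly}$.*

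*Proof.* Apply Fact 2. In the graph that defines the $m$-vertex path, retain only the path vertices and one tuple of existential witnesses for each ordered pair satisfying $\eta$. Since $\eta$ is existential, it still defines the same path. The resulting graph belongs to $\mathcal C$ and has $O(m)$ vertices. We use these graphs as advice.

Given a Unary Bin Packing instance, select pairwise disjoint, non-adjacent subpaths of a sufficiently long such path: a *spine* $s_0,\dots,s_{KB}$, and an *item* with $a_j$ vertices for each $j$. Call $s_0,s_B,\dots,s_{KB}$ *walls*. Use additional colors to mark the spine vertices, item vertices, walls, $s_0$ and $s_{KB}$. Forbid the following:

1. an item vertex before $s_0$ or after $s_{KB}$;
2. a wall between two $\eta$-adjacent item vertices;
3. two item vertices between two $\eta$-adjacent spine vertices.

These are fixed existential conditions, so they are expressed by a fixed finite set $\mathcal P$.

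Given a packing, list the spine in path order and put the item vertices of each bin into distinct gaps between its two walls. The unselected vertices can go anywhere. This is a solution.

Conversely, consider a solution. Every item lies between $s_0$ and $s_{KB}$, and no wall lies between two of its vertices. Hence some walls $s_{(i-1)B}$ and $s_{iB}$ lie on opposite sides of the item. Assign the item to such a bin $i$. Every vertex assigned to bin $i$ is spanned by one of the $B$ spine edges between these two walls. Each such edge spans at most one item vertex, so this is a packing. ∎

## 4 Technical Overview of the Algorithm

**Theorem 11.** *There is a single algorithm that decides Colored Pattern Avoidance and outputs a solution whenever one exists. For every hereditary 2-WQO class $\mathcal C$, there is a computable function $f_{\mathcal C}$ such that the algorithm runs in time $f_{\mathcal C}(\|\mathcal P\|)\,n^2$ on graphs from $\mathcal C$. Moreover, $f_{\mathcal C}$ can be computed from an $\mathrm{MSO}_1$ sentence defining $\mathcal C$ and a bound on its clique-width.*

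The algorithm is not told the class. Like the algorithm of [6], it alternates between searching for a small obstruction and searching for a simple positive certificate. The main task is to show that simple certificates exist.

Ramsey pruning [5] and its extension to treedepth [6] obtain certificates from many isomorphic sibling subtrees in a shallow decomposition. Such subtrees need not exist here. Instead, we prove that a positive instance has a solution in which every set $V_x$ of a given expression is a union of boundedly many intervals. Dynamic programming finds such solutions.

The key is that well-quasi-ordering itself implies a Ramsey property (Lemma 17). However many colors are used on a suitable large member of the class, a given small member has a copy that receives only boundedly many colors. We color vertices by their positions relative to other parts of the graph. Since the bound does not depend on the number of colors, it does not deteriorate along the expression.

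Recall that $K_1$ has *SC-depth* 0, and that a graph has SC-depth at most $p+1$ if it arises from a disjoint union of graphs of SC-depth at most $p$ by complementing the edges inside one vertex set. Bounded SC-depth is equivalent to bounded shrub-depth, and it generalizes both bounded treedepth and bounded neighborhood diversity [13].

**Corollary 12.** *Pattern Avoidance is fixed-parameter tractable with respect to $n_P$ plus any one of the following: SC-depth, modular-width, or vertex deletion distance to cographs.*

*Proof.* For each parameter, the graphs of value at most $p$ form a hereditary class with a computable clique-width bound. A defining $\mathrm{MSO}_1$ sentence is also computable from $p$. For SC-depth, follow the recursive definition. For modular-width $p\ge2$, exclude prime induced subgraphs on more than $p$ vertices. For deletion distance, quantify the deleted vertices and exclude an induced four-vertex path.

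The first two classes, and the class of cographs, are $k$-WQO for all $k$ by [13] and [1]. Adding $p$ vertices preserves this property, because adjacency to them can be recorded in finitely many labels. Now apply Theorem 11. ∎

Together, Theorems 10 and 11 give a dichotomy.

**Corollary 13.** *Assume $\mathsf{NP}\not\subseteq\mathsf{P/poly}$, and let $\mathcal C$ be a hereditary class of bounded clique-width. Colored Pattern Avoidance on $\mathcal C$ is fixed-parameter tractable with respect to $\|\mathcal P\|$ if and only if $\mathcal C$ is 2-WQO.*

## 5 A Fixed-Parameter Algorithm on Well-Quasi-Ordered Classes

Fix a nonempty hereditary 2-WQO class $\mathcal C$ and a pair $(\Gamma,\mathcal P)$. Let $\mathcal Y$ be the hereditary class of $\Gamma$-colored graphs from $\mathcal C$ that have a solution. We first bound the obstructions, by an argument that goes back to Pouzet [17].

**Lemma 14.** *There is an integer $K$ such that a $\Gamma$-colored graph belongs to $\mathcal Y$ whenever all its induced subgraphs on at most $K$ vertices do.*

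*Proof.* Otherwise there are infinitely many pairwise non-isomorphic minimal graphs $H_1,H_2,\dots$ outside $\mathcal Y$. Choose $v_i\in V(H_i)$. After passing to a subsequence, all $v_i$ have the same color. Each $H_i-v_i$ lies in $\mathcal Y$; mark in it the neighbors of $v_i$. By Fact 1, one of these marked graphs embeds into a later one. The embedding extends to an embedding of $H_i$ into $H_j$, contradicting minimality. ∎

The next lemma supplies the positive certificates. We prove it in Section 5.1.

**Lemma 15.** *For every $w$ there is an integer $q$ with the following property. For every $G\in\mathcal Y$ and every $w$-expression for $G$, there is a solution in which each set $V_x$ is a union of at most $q$ intervals.*

Call such a solution *$q$-simple* for the expression. The *$q$-profile* of a $w$-graph is the set of isomorphism types of its induced subgraphs on at most $q$ vertices, including the empty graph. Every induced subgraph of $H_1\otimes H_2$ has the form $H_1'\otimes H_2'$, with $H_i'$ induced in $H_i$. Hence the $q$-profile of $H_1\otimes H_2$ is determined by those of $H_1$ and $H_2$, and depends monotonically on them.

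**Lemma 16.** *Given $w$, $q$ and $(\Gamma,\mathcal P)$, one can compute two deterministic bottom-up tree automata on $w$-expressions such that:*

1. *the first accepts exactly when the graph has an induced subgraph on at most $q$ vertices with no solution;*
2. *the second accepts whenever a $q$-simple solution exists, and any accepting run yields a solution in linear time.*

*Proof.* The first automaton computes the $q$-profile. Its accepting states are found by brute force.

For the second, let $k$ be the largest number of vertices in a member of $\mathcal P$. A *segmented order* of $V_x$ is a linear order together with a nondecreasing map $V_x\to[q]$. The fibers of this map are its *segments*, and they may be empty. Its *record* is the set of isomorphism types of its induced substructures on at most $k$ vertices. These types retain edges, order, colors, labels and segment numbers. There are finitely many possible records.

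A *merge* of segmented orders at the two children of $x$ interleaves their two lists of $q$ segments, and then groups the resulting list into $q$ consecutive, possibly empty, groups. There are finitely many merges. A small substructure of the result is the union of one substructure from each child. Therefore the resulting record is determined by the two child records, the merge, and the operation at $x$.

The state at a leaf is the set of records of its segmented orders. The state at an inner node is the set of all records obtainable by merges from the states of its children. The automaton accepts if some record at the root contains no member of $\mathcal P$, ignoring labels and segment numbers. Tracing back the merges and concatenating segments then gives a solution.

Finally, take a $q$-simple solution. Use the maximal intervals of each $V_x$ as its segments, followed by empty segments if necessary. Each segment of a child lies within a segment of its parent, so these segmented orders are related by merges. Thus the automaton accepts. ∎

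*Proof of Theorem 11.* Compute an expression for $G$ using Fact 3. For $q=1,2,\dots$, run both automata of Lemma 16. Report that no solution exists if the first accepts, and output a solution if the second accepts. Every answer is correct, and the algorithm stops by round $n$ on every graph.

Now let $G\in\mathcal C$. By Facts 1 and 3, the width $w$ of the expression is bounded in terms of $\mathcal C$. If $G$ has no solution, the algorithm stops by the round $K$ of Lemma 14. Otherwise it stops by the round $q$ of Lemma 15. So there is a round $q^*$, depending only on $\mathcal C$, $w$ and $(\Gamma,\mathcal P)$, in which one of the automata accepts each $w$-expression of a graph from $\mathcal C$. Round $q$ takes linear time, with a factor computable from $q$, $w$ and $\|\mathcal P\|$.

It remains to compute such a $q^*$. Given a sentence defining $\mathcal C$, Fact 3 provides an automaton for the $w$-expressions of its graphs. For $q=1,2,\dots$, test whether this language is contained in the union of the two languages from Lemma 16. Inclusion of regular tree languages is decidable, and we have just shown that the test eventually succeeds. Maximizing over the finitely many relevant widths and pairs $(\Gamma,\mathcal P)$ gives $f_{\mathcal C}$.

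Every class under consideration has a defining sentence. Indeed, Lemma 14 with one color and $\mathcal P=\emptyset$ shows that it has finitely many minimal forbidden induced subgraphs. ∎

### 5.1 Proof of Lemma 15

We start with the Ramsey property. Note that $q$ in the following statement depends on neither $A$ nor $r$.

**Lemma 17.** *Let $\mathcal D$ be a hereditary class of $w$-graphs that remains WQO when an arbitrary vertex set is marked in each member. There is an integer $q\ge1$ such that, for all $A\in\mathcal D$ and $r\ge1$, some $B\in\mathcal D$ has the following property: every map $\chi:V(B)\to[r]$ takes at most $q$ values on some copy of $A$ in $B$.*

*Proof.* Call a class *directed* if any two members embed into a common member. A hereditary class that is not directed is the union of two proper hereditary subclasses, obtained by excluding either of two members with no common extension. A WQO class has no infinite strictly descending chain of hereditary subclasses. So $\mathcal D$ is a finite union of directed hereditary classes, and it suffices to treat the case where $\mathcal D$ is directed.

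Choose a chain of members of $\mathcal D$, each induced in the next, whose union $M$ contains a copy of every member. Let $V$ be the countable vertex set of $M$. Call a subset of $V$ *large* if it contains a copy of every member of $\mathcal D$.

By Zorn's lemma, there is a maximal family $\mathcal F$ of large sets that contains $V$ and is closed under finite intersections. Call $X\subseteq V$ *negligible* if $V\setminus X\in\mathcal F$, and *essential* otherwise. If $F\setminus X$ is large for all $F\in\mathcal F$, then all these sets can be added to $\mathcal F$. Maximality therefore gives
$$X\text{ is negligible}\iff F\setminus X\text{ is large for every }F\in\mathcal F.$$
In particular, subsets and finite unions of negligible sets are negligible.

**Claim.** *There is no infinite sequence of pairwise disjoint essential sets.*

*Proof of the claim.* Suppose $X_1,X_2,\dots$ is such a sequence. Choose $F_i\in\mathcal F$ and $A_i\in\mathcal D$ such that $F_i\setminus X_i$ contains no copy of $A_i$. By taking intersections, we may assume $F_1\supseteq F_2\supseteq\cdots$. Put $Y_i=X_1\cup\dots\cup X_i$ and $Y_0=\emptyset$.

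Among the copies of $A_i$ in $F_i$, choose one whose vertex set $B_i$ minimizes $|B_i\cap Y_i|$. It meets $X_i$. Mark the vertices of $B_i\cap Y_{i-1}$. By assumption, there are $i<j$ and an embedding $\varphi:M[B_i]\to M[B_j]$ that preserves marked and unmarked vertices.

If $\varphi(v)\in Y_i$, then $\varphi(v)$ is marked in $B_j$, since $Y_i\subseteq Y_{j-1}$. Hence $v$ is marked in $B_i$. Consequently,
$$|\varphi(B_i)\cap Y_i|\le|B_i\cap Y_{i-1}|<|B_i\cap Y_i|.$$
But $\varphi(B_i)\subseteq F_j\subseteq F_i$ is another copy of $A_i$. This contradicts the choice of $B_i$. ◁

Call a set *rich* if it contains arbitrarily large finite families of pairwise disjoint essential sets. A rich set can be split into two essential parts. At least one of them is rich, because each essential subset has an essential intersection with one of the parts. If $V$ were rich, repeatedly splitting a rich part would contradict the claim. Thus some $q\ge1$ bounds the size of every family of pairwise disjoint essential sets.

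Given $\chi:V\to[r]$, at most $q$ of its fibers are essential. The union of the other fibers is negligible. So the union of the essential fibers belongs to $\mathcal F$ and contains a copy of $A$.

If every member of our chain had a map to $[r]$ taking more than $q$ values on each copy of $A$, König's lemma would give such a map on $V$. Hence some member of the chain is the required $B$. ∎

*Proof of Lemma 15.* Take $K$ from Lemma 14. For a $w$-graph $H$ whose underlying colored graph is in $\mathcal Y$, let $\mathcal D(H)$ consist of all $w$-graphs whose $K$-profile is contained in that of $H$. This class is hereditary. By Lemma 14, the underlying colored graphs of all its members belong to $\mathcal Y$. By Fact 1, it therefore satisfies the assumption of Lemma 17.

There are only finitely many $K$-profiles, and hence only finitely many such classes. Choose $q$ that works in Lemma 17 for all of them.

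Fix $G\in\mathcal Y$ and a $w$-expression for it, and write $\mathcal D_x=\mathcal D(H_x)$. If $x$ has children $x_1,x_2$ and operation $\otimes$, monotonicity of profiles gives
$$B_1\in\mathcal D_{x_1},\quad B_2\in\mathcal D_{x_2}\quad\Longrightarrow\quad B_1\otimes B_2\in\mathcal D_x.\tag{1}$$

**Claim.** *For every node $x$ and every $r\ge1$, there is $B\in\mathcal D_x$ with the following property. For every linear order of $V(B)$ and every map $\chi:V(B)\to[r]$, there is an embedding $\varphi:H_x\to B$ such that, for each node $y$ in the subtree of $x$ (including $x$), the set $\varphi(V_y)$ can be partitioned into at most $q$ parts satisfying:*

- *$\chi$ is constant on each part;*
- *no vertex of $\varphi(V_x\setminus V_y)$ lies between two vertices of the same part.*

*Proof of the claim.* We use induction on the expression, for all $r$ simultaneously. At a leaf, take $B=H_x$.

At an inner node $x$, first obtain $B_1$ for the child $x_1$ with $r(q+1)$ values. Then obtain $B_2$ for the child $x_2$ with $r(|V(B_1)|+1)$ values. By (1), we can apply Lemma 17 in $\mathcal D_x$ to $A=B_1\otimes B_2$ and $r$. Let $B$ be the resulting graph.

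Given an order and a map $\chi$ on $B$, fix a copy of $B_1\otimes B_2$ on which $\chi$ takes at most $q$ values. We work inside this copy. For $v\in V(B_2)$, define
$$\chi_2(v)=\bigl(\chi(v),\ |\{u\in V(B_1):u\prec v\}|\bigr).$$
Induction gives an embedding $\varphi_2:H_{x_2}\to B_2$ for $\chi_2$. Taking $y=x_2$ shows that $\chi_2$ has at most $q$ values on its image. Thus the image meets at most $q$ of the gaps determined by the vertices of $B_1$. It follows that the map
$$\chi_1(v)=\bigl(\chi(v),\ |\{u\in\varphi_2(V_{x_2}):u\prec v\}|\bigr)$$
takes at most $r(q+1)$ values on $V(B_1)$. Induction now gives an embedding $\varphi_1:H_{x_1}\to B_1$ for $\chi_1$.

Both embeddings preserve labels, so their union $\varphi$ embeds $H_x$ into $B_1\otimes B_2$. For $y$ in the subtree of $x_i$, keep the partition supplied by induction. Two vertices with the same value of $\chi_i$ have the same value of $\chi$, and no vertex of $\varphi(V_{x_{3-i}})$ lies between them. Hence this partition has both required properties. For $y=x$, partition by the values of $\chi$. There are at most $q$ of them, and the second condition is vacuous. ◁

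Apply the claim at the root with $r=1$. The underlying colored graph of $B$ belongs to $\mathcal Y$, so we may order $B$ by a solution. Pulling this order back along $\varphi$ gives a solution for $G$. For each node $y$, the interval spanned by any one of its at most $q$ parts is contained in $V_y$. The solution is therefore $q$-simple. ∎

## 6 Concluding Remarks

The tractability of Pattern Avoidance for bounded vertex integrity and treedepth extends to all hereditary 2-WQO classes. In contrast, a fixed pattern can be hard on trees, and $n_P$ cannot be replaced by $m_P$ for vertex integrity unless (★) holds. We leave the following questions open.

1. Does Corollary 13 hold without the assumption of bounded clique-width? The proof of Theorem 10 uses that assumption only through Fact 2. A positive answer would follow from the conjecture of Lopez, stated in [8], that Fact 2 holds for all hereditary classes.
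2. How fast does $f_{\mathcal C}$ grow? As in [6], our proof gives a procedure for computing it but no explicit bound.
3. Does the Exponential Time Hypothesis refute (★)? By Theorem 6, this is equivalent to asking whether that hypothesis excludes non-uniform fixed-parameter algorithms for Bandwidth with respect to vertex integrity.
4. Exactly which mixed patterns are NP-hard on forests?

## References

[1] A. Atminas, V. Lozin. Labelled induced subgraphs and well-quasi-ordering. *Order*, 2015.

[2] H. L. Bodlaender, M. Mallem. The parameterized complexity of scheduling with precedence delays: shuffle product and directed bandwidth. arXiv:2605.03727.

[3] B. Courcelle, J. A. Makowsky, U. Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. *Theory Comput. Syst.*, 2000.

[4] W. Czerwiński, Ł. Orlikowski. Lower bounds for the reachability problem in fixed dimensional VASSes. arXiv:2203.04243.

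[5] T. Depian, S. D. Fink, A. Firbas, R. Ganian, M. Nöllenburg, M. D. Sieper. The (parameterized) complexity of ordering a graph while avoiding a forbidden pattern. arXiv:2608.30667.

[6] T. Depian, R. Ganian, J. Greilhuber, M. Gründel, S. Wietheger. A uniform algorithm for Strict NP on bounded-treedepth graphs. arXiv:2610.06561.

[7] P. G. Drange, M. S. Dregi, P. van 't Hof. On the computational complexity of vertex integrity and component order connectivity. *Algorithmica*, 2016.

[8] M. Dumas, A. Lopez. Well-quasi-ordered classes of bounded clique-width. *LICS*, 2026. arXiv:2601.18571.

[9] J. Duron, N. Mählmann, S. Toruńczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939.

[10] L. Feuilloley, M. Habib. Graph classes and forbidden patterns on three vertices. *SIAM J. Discrete Math.*, 2021.

[11] P. C. Fischer, A. R. Meyer, A. L. Rosenberg. Counter machines and counter languages. *Math. Systems Theory*, 1968.

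[12] F. V. Fomin, T. Korhonen. Fast FPT-approximation of branchwidth. *STOC*, 2022.

[13] R. Ganian, P. Hliněný, J. Nešetřil, J. Obdržálek, P. Ossona de Mendez. Shrub-depth: capturing height of dense graphs. *Log. Methods Comput. Sci.*, 2019.

[14] M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

[15] T. Gima, E. J. Kim, N. Köhler, N. Melissinos, M. Vasilakis. Bandwidth parameterized by cluster vertex deletion number. *Algorithmica*, 2025.

[16] Ö. Johansson. Clique-decomposition, NLC-decomposition, and modular decomposition: relationships and results for random graphs. *Congr. Numer.*, 1998.

[17] M. Pouzet. Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation. *C. R. Acad. Sci. Paris*, 1972.
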